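\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Tr}{\mathfrak{T}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\D}{\mathsf{D}}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\dd}{dd}
\DeclareMathOperator{\Orb}{Orb}

\begin{document}

\title[The $\gamma$-expansion for separable permutations]{On the $\gamma$-expansion for separable permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
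Fu, Lin and Zeng proved that the $\gamma$-coefficients of the descent polynomial of separable permutations count the separable permutations without double descents. We give a short, self-contained proof. Each separable permutation is built in exactly one way by four operations, and only one of these creates a double descent. Exchanging the two unary operations defines a group action whose orbits are the terms of the $\gamma$-expansion.
\end{abstract}

\maketitle

\section{Introduction}

A standard way to show that a polynomial is unimodal is to show that it is \emph{$\gamma$-positive}, that is, a nonnegative combination of the polynomials $t^k(1+t)^{d-2k}$, $0\le k\le d/2$, for some fixed $d$. The coefficients of each of these polynomials are symmetric about $d/2$ and weakly increase up to that point, so the same holds for the combination. Many examples are collected in~\cite{Ath,Pet}.

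Write $\Sym_n$ for the set of permutations $\pi=\pi_1\cdots\pi_n$ of $[n]=\{1,\dots,n\}$, where always $n\ge1$, and put $|\pi|=n$. With the convention $\pi_0=\pi_{n+1}=+\infty$, the numbers of \emph{descents} and \emph{double descents} of $\pi$ are
\begin{align*}
\des(\pi)&=\#\{i\in[n]:\pi_i>\pi_{i+1}\},\\
\dd(\pi)&=\#\{i\in[n]:\pi_{i-1}>\pi_i>\pi_{i+1}\}.
\end{align*}
The model result, due to Foata and Sch\"utzenberger~\cite{FS}, is the expansion of the Eulerian polynomial
\begin{equation}\label{eq:euler}
\sum_{\pi\in\Sym_n}t^{\des(\pi)}=\sum_{\pi\in\Sym_n,\ \dd(\pi)=0}t^{\des(\pi)}(1+t)^{n-1-2\des(\pi)}.
\end{equation}
It is explained by the modified Foata--Strehl action~\cite{FSt,SWG,Br}, each orbit of which accounts for one term on the right.

A permutation \emph{avoids} a pattern $\sigma$ if none of its subsequences is order isomorphic to $\sigma$. Those avoiding both $2413$ and $3142$ are called \emph{separable}, and $\Sym_n(2413,3142)$ denotes the set of separable permutations of $[n]$. This set is not a union of orbits of the above action, which takes $1342$ to $3142$. Nevertheless, Fu, Lin and Zeng found that it satisfies the exact analogue of~\eqref{eq:euler}.

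\begin{theorem}[{\cite[Theorem~1.1]{FLZ}}]\label{thm:main}
For every $n\ge1$,
\begin{equation}\label{eq:main}
S_n(t):=\sum_{\pi\in\Sym_n(2413,3142)}t^{\des(\pi)}=\sum_{k=0}^{\lfloor (n-1)/2\rfloor}\gamma^S_{n,k}\,t^k(1+t)^{n-1-2k},
\end{equation}
where $\gamma^S_{n,k}$ is the number of $\pi\in\Sym_n(2413,3142)$ with $\dd(\pi)=0$ and $\des(\pi)=k$. In particular, $S_n(t)$ is $\gamma$-positive, palindromic and unimodal.
\end{theorem}

For instance, $S_4(t)=(1+t)^3+7t(1+t)$. The permutations counted by $\gamma^S_{4,1}=7$ are $1243$, $1324$, $1342$, $1423$, $2314$, $2341$ and $3412$.

We know of two earlier proofs. The one in~\cite{FLZ} encodes separable permutations by binary trees, called di-sk trees. A group action on these trees yields a different interpretation of $\gamma^S_{n,k}$, which is then matched with the one above by a cut-and-paste bijection having six cases in each direction. The second proof, by Lin~\cite{Lin}, is algebraic. In the version of his method given by Wang~\cite[Section~4]{Wang}, Stankova's block decomposition~\cite{Sta} produces a system of three equations, whose unknowns correspond to three boundary conventions for double descents. Eliminating two unknowns leaves the cubic equation
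\begin{equation}\label{eq:cubic}
F=z+(1+tx)zF+tzF^2+tF^3
\end{equation}
for $F=\sum_\pi z^{|\pi|}t^{\des(\pi)}x^{\dd(\pi)}$, the sum being over all separable $\pi$. The case $x=1$ is~\cite[Corollary~2.4]{FLZ}.

The proof given here needs neither a second interpretation nor generating functions. It rests on one decomposition of separable permutations, whose parts are the terms of~\eqref{eq:cubic}. It also provides an explicit group action with exactly one double-descent-free permutation in each orbit, as asked for in~\cite[Remark~3.9]{FLZ} and again in~\cite[Section~5]{Wang}.

\begin{remark}
Two ingredients are borrowed. Splitting off an indecomposable summand is the usual way to analyze separable permutations; see \cite{SS}, \cite[Section~2]{FLZ} and~\cite[Section~2]{CKZ}. Acting on a tree by switching the nodes with one child is the idea behind the modified Foata--Strehl action. What we add is the ternary operation of Definition~\ref{def:ops}, which makes that idea applicable to separable permutations.
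\end{remark}

Section~\ref{sec:trees} establishes the decomposition and records it as a bijection with trees. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}, and Section~\ref{sec:remarks} lists some by-products.

\section{From separable permutations to signed trees}\label{sec:trees}

For $\alpha\in\Sym_a$ and $\beta\in\Sym_b$, their \emph{direct sum} and \emph{skew sum} are
\begin{align*}
\alpha\oplus\beta&=\alpha_1\cdots\alpha_a\,(\beta_1+a)\cdots(\beta_b+a),\\
\alpha\ominus\beta&=(\alpha_1+b)\cdots(\alpha_a+b)\,\beta_1\cdots\beta_b.
\end{align*}
No permutation is both a direct sum and a skew sum, as one sees by comparing its first and last letters. The following fact is classical~\cite{BBL}; we include a proof for completeness.

\begin{proposition}\label{prop:sums}
A direct or skew sum is separable if and only if both summands are. Every separable permutation other than $1$ is a direct sum or a skew sum.
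\end{proposition}

\begin{proof}
Neither $2413$ nor $3142$ is a sum of either kind, so an occurrence of one of them in a sum lies within a single summand. This gives the first claim.

For the second, let $\pi$ be separable of length $n\ge3$, the case $n=2$ being clear. By induction, erasing $n$ leaves a direct or skew sum. Reversal exchanges the two kinds of sum and the two patterns, so we may assume that it leaves $uv$, where $u,v$ are nonempty and all letters of $u$ are smaller than all letters of $v$. If $n$ comes first in $\pi$, then $\pi$ is a skew sum. If $n$ comes after all of $u$, then $\pi$ is a direct sum. Otherwise $\pi=u'nu''v$ with $u',u''$ nonempty. No letter of $u'$ exceeds a letter of $u''$, since together with $n$ and a letter of $v$ they would form $2413$. So $u'$ consists of the smallest letters, and $\pi$ is a direct sum.
\end{proof}

The \emph{reverse-complement} $\mu^*$ of $\mu\in\Sym_m$ is given by $\mu^*_i=m+1-\mu_{m+1-i}$. The map $\mu\mapsto\mu^*$ fixes $2413$ and $3142$, so it is an involution on separable permutations.

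\begin{Def}\label{def:ops}
We define four operations on separable permutations:
\begin{gather*}
\langle\alpha\rangle_\oplus=\alpha\oplus1,\qquad
\langle\alpha\rangle_\ominus=1\ominus\alpha,\qquad
\langle\alpha,\beta\rangle=\alpha\oplus(1\ominus\beta),\\[2pt]
\langle\alpha,\mu,\beta\rangle=
\begin{cases}
\alpha\oplus(\mu^*\ominus\beta)&\text{if $\mu^*$ is a direct sum},\\
(\alpha\oplus\mu^*)\ominus\beta&\text{otherwise}.
\end{cases}
\end{gather*}
\end{Def}

\begin{lemma}\label{lem:unique}
Every separable permutation other than $1$ arises from exactly one of the four operations, with exactly one choice of separable arguments.
\end{lemma}

\begin{proof}
Cutting a direct sum at the last possible place writes it uniquely as $\alpha\oplus\tau$ with $\tau$ not a direct sum. Cutting a skew sum at the first possible place writes it uniquely as $\tau\ominus\beta$ with $\tau$ not a skew sum. By Proposition~\ref{prop:sums}, in the separable case $\tau$ is either $1$ or a sum of the opposite kind, and if it is a sum we cut it by the same rule. Hence the separable permutations other than $1$ are listed, without repetition, by
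\[
\alpha\oplus1,\qquad 1\ominus\beta,\qquad
\underbrace{\alpha\oplus(\nu\ominus\beta)}_{\nu\text{ not a skew sum}},\qquad
\underbrace{(\alpha\oplus\nu)\ominus\beta}_{\nu\text{ not a direct sum}},
\]
where $\alpha,\beta,\nu$ range over separable permutations. The first two families are the unary operations. In the third, $\nu$ is either $1$ or a direct sum, and $\nu=1$ gives $\langle\alpha,\beta\rangle$. In the rest of the third family and the fourth family together, every separable triple $(\alpha,\nu,\beta)$ occurs exactly once, and it gives $\langle\alpha,\nu^*,\beta\rangle$.
\end{proof}

For $\pi\in\Sym_n$, let $w(\pi)$ be the word of length $n-1$ whose $i$th letter is $\D$ if $\pi_i>\pi_{i+1}$ and $\U$ otherwise. Then $\des(\pi)$ counts the letters $\D$ in $w(\pi)$, and $\dd(\pi)$ counts the pairs of adjacent $\D$'s in the word $\D\,w(\pi)$. We write $\overleftarrow{w}$ for the word $w$ read backwards.

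\begin{lemma}\label{lem:stats}
If $\pi$ is the result of one of the four operations, then each of $|\pi|-1$, $\des(\pi)$ and $\dd(\pi)$ equals the sum of its values on the arguments plus the constant shown below.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|ccc}
\pi&\D\,w(\pi)&|\pi|-1&\des&\dd\\ \hline
\langle\alpha\rangle_\oplus&\D\,w(\alpha)\,\U&1&0&0\\
\langle\alpha\rangle_\ominus&\D\,\D\,w(\alpha)&1&1&1\\
\langle\alpha,\beta\rangle&\D\,w(\alpha)\,\U\,\D\,w(\beta)&2&1&0\\
\langle\alpha,\mu,\beta\rangle&\D\,w(\alpha)\,\U\,\overleftarrow{w(\mu)}\,\D\,w(\beta)&2&1&0
\end{array}
\]
\end{lemma}

\begin{proof}
The second column follows from
\[
w(\alpha\oplus\beta)=w(\alpha)\,\U\,w(\beta),\quad
w(\alpha\ominus\beta)=w(\alpha)\,\D\,w(\beta),\quad
w(\mu^*)=\overleftarrow{w(\mu)}.
\]
Note that both bracketings in $\langle\alpha,\mu,\beta\rangle$ give the same word. The constants are read off from these words, and only the very last one needs comment. In that row, each pair of adjacent $\D$'s lies in exactly one of the factors $\D\,w(\alpha)$, $\overleftarrow{w(\mu)}\,\D$ and $\D\,w(\beta)$. The middle factor is $\D\,w(\mu)$ read backwards, so there are $\dd(\alpha)+\dd(\mu)+\dd(\beta)$ such pairs.
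\end{proof}

\begin{Def}
A \emph{signed tree} is a rooted plane tree in which every node has at most three children, and every node with exactly one child (a \emph{unary} node) carries a sign $\oplus$ or $\ominus$. Nodes with two or three children are called \emph{branching}. We write $u(T)$, $m(T)$ and $b(T)$ for the numbers of unary nodes, of signs $\ominus$, and of branching nodes of $T$, and we let $\Tr_n$ be the set of signed trees with $u(T)+2b(T)=n-1$.
\end{Def}

A signed tree $T$ is simply an expression in the four operations. Each leaf stands for $1$, and each other node applies to its children, taken from left to right, the operation with the matching number of arguments and sign. Let $\Theta(T)$ be the value at the root; see Fig.~\ref{fig:orbit}.

\begin{theorem}\label{thm:bij}
The map $\Theta$ is a bijection from $\Tr_n$ to $\Sym_n(2413,3142)$, and
\begin{equation}\label{eq:stats}
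\des(\Theta(T))=b(T)+m(T),\qquad \dd(\Theta(T))=m(T).
\end{equation}
\end{theorem}

\begin{proof}
Each operation gives a separable permutation longer than its arguments. By Lemma~\ref{lem:unique} and induction on the length, every separable permutation is therefore the value of exactly one signed tree. The three statistics in Lemma~\ref{lem:stats} vanish on the permutation $1$. Adding the constants over the nodes of $T$ gives $|\Theta(T)|-1=u(T)+2b(T)$ and~\eqref{eq:stats}.
\end{proof}

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.8]
\foreach \s/\upsign/\lowsign/\perm in {0/\oplus/\oplus/13452, 3.6/\oplus/\ominus/13542, 7.2/\ominus/\oplus/24531, 10.8/\ominus/\ominus/25431}{
  \draw (\s-1,2) -- (\s,3) -- (\s+1,2);
  \draw (\s,3) -- (\s,0);
  \fill (\s,3) circle (2.5pt);
  \fill (\s-1,2) circle (2.5pt);
  \fill (\s+1,2) circle (2.5pt);
  \fill (\s,0) circle (2.5pt);
  \node[circle,fill=white,inner sep=0pt] at (\s,2) {$\upsign$};
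  \node[circle,fill=white,inner sep=0pt] at (\s,1) {$\lowsign$};
  \node at (\s,-0.7) {$\perm$};
}
\end{tikzpicture}
\caption{Four trees in $\Tr_5$ and their values $\langle1,\mu,1\rangle$, where $\mu=123$, $213$, $312$, $321$. They have $1,2,2,3$ descents and $0,1,1,2$ double descents.}
\label{fig:orbit}
\end{figure}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

For $i\in[n-1]$ and $T\in\Tr_n$, let $\varphi_i(T)$ be the tree obtained by changing the sign of the $i$th unary node of $T$ in preorder, with $\varphi_i(T)=T$ if $i>u(T)$. These commuting involutions define an action of $\Z_2^{n-1}$ on $\Tr_n$, and hence, through $\Theta$, on $\Sym_n(2413,3142)$. The orbit $\Orb(T)$ consists of all ways of signing the plane tree underlying $T$. Fig.~\ref{fig:orbit} shows one orbit.

Suppose that $b(T)=k$. Then $T$ has $n-1-2k$ unary nodes, whose signs can be chosen independently, so~\eqref{eq:stats} gives
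\[
\sum_{T'\in\Orb(T)}t^{\des(\Theta(T'))}=t^k\sum_{T'\in\Orb(T)}t^{m(T')}=t^k(1+t)^{n-1-2k}.
\]
Again by~\eqref{eq:stats}, exactly one tree in the orbit gives a permutation without double descents, namely the one with all signs $\oplus$, and this permutation has $k$ descents. Thus the number of orbits with $k$ branching nodes is $\gamma^S_{n,k}$. Adding up the contributions of all orbits proves~\eqref{eq:main}.\qed

\section{Concluding remarks and an open problem}\label{sec:remarks}

Lemmas~\ref{lem:unique} and~\ref{lem:stats} prove~\eqref{eq:cubic} with no elimination. The permutation $1$ and the four operations contribute $z$, $zF$, $txzF$, $tzF^2$ and $tF^3$, respectively.

The trees also give a closed formula. The number of plane trees with $N$ nodes, of which $r_i$ have $i$ children, is $(N-1)!/\prod_i r_i!$ whenever $\sum_i(1-i)r_i=1$; see~\cite[Theorem~5.3.10]{EC2}. By Section~\ref{sec:proof}, $\gamma^S_{n,k}$ counts the plane trees with
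\[
(r_0,r_1,r_2,r_3)=(k+j+1,\ n-1-2k,\ k-j,\ j)
\]
for some $0\le j\le k$, and no other nodes. Here $N=n+j$, so we obtain the following.

\begin{corollary}
For $0\le k\le (n-1)/2$,
\[
\gamma^S_{n,k}=\sum_{j=0}^{k}\frac{(n+j-1)!}{(k+j+1)!\,(n-1-2k)!\,(k-j)!\,j!}.
\]
\end{corollary}

For example, $\gamma^S_{6,2}=10+30+21=61$, in agreement with the value listed in~\cite{FLZ}.

Splitting at the largest letter shows that the $231$-avoiding permutations are exactly those built from $1$ by the first three operations. They correspond to the trees in which no node has three children, and so they form a union of orbits. Restricting the proof to these orbits recovers the known $\gamma$-expansion of the Narayana polynomials~\cite[Theorem~4.2]{Pet}.

Finally, Wang~\cite{Wang} proved algebraically that $(\des,\dd)$ has the same distribution on separable permutations as on permutations avoiding $3412$ and $3421$, and asked for a bijection. By Theorem~\ref{thm:bij}, a solution of the next problem would supply one.

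\begin{problem}
Find four operations on $(3412,3421)$-avoiding permutations with the unique decomposition property of Lemma~\ref{lem:unique} and the constants of Lemma~\ref{lem:stats}.
\end{problem}

\end{document}
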